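# Stable deformed spots at the onset of instability in the two-dimensional Belousov-Zhabotinsky reaction in water-in-oil microemulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular spot in the microemulsion model of the Belousov-Zhabotinsky reaction deforms when the inhibitor diffusivity falls below a threshold. We determine the nonlinear character of this transition for a spot of radius $l$ in the unit disk. The cubic coefficient of the bifurcation is found in closed form. The bifurcation is supercritical on exactly eight intervals of radii, one for each mode $m=2,\dots,9$. Apart from the endpoints it is subcritical for all other radii, including both small and large spots. On the eight intervals the system has stable $m$-lobed steady spots. The threshold, and the existence and stability of the deformed spots, are proved for the reaction-diffusion system itself.

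---

A reaction-diffusion medium far from equilibrium can confine its activity to an isolated spot. When a parameter is changed, the spot may lose its round shape and go on to divide or to grow fingers. Division was found in simulations by Pearson [1] and then in the laboratory [2]. Localized spots are also seen in the Belousov-Zhabotinsky (BZ) reaction in a water-in-oil microemulsion [3]. Linear theory predicts when a spot starts to deform, but it cannot tell whether the deformation saturates or runs away.

The linear theory of spots bounded by a thin interface was developed in [4–6]. For the microemulsion model on a disk, Kolokolnikov and Tlidi [7] derived the dispersion relation and the threshold by formal asymptotics. In their simulations small spots divided and larger ones deformed, and they asked whether division or fingering comes first.

Less is known about the nonlinear stage. Wong and Ward [8] evaluated numerically the cubic coefficient for spike-like spots of the Schnakenberg and Brusselator models, and found both bifurcations subcritical. Symmetry-breaking points of radial layers were located in [9]. The geometric problem that governs thin interfaces is of Ohta-Kawasaki, or liquid drop, type [10]. For that problem Ren and Wei [11] constructed small oval droplets near the two-lobed threshold, and Frank [12] analysed the first bifurcation in three dimensions. De Regibus, Grossi and Musso [13] recently obtained $m$-lobed branches in the whole plane, leaving their direction undetermined.

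In this letter we carry the result of [7] to nonlinear order for spots of any radius. We obtain the cubic coefficient (12) and determine its sign along the whole threshold curve. We then prove that the resulting steady states and their stability persist in the reaction-diffusion system.

We consider

$$v_t=\varepsilon^2\Delta v+f(v,w),\qquad \tau w_t=D\Delta w+g(v,w) \tag{1}$$

on the unit disk $\Omega$, with zero-flux conditions and fixed $\tau\ge0$. The reduced BZ model of [7] has $\tau=0$ and

$$f=-f_0\frac{v-q}{v+q}+wv-v^2,\qquad g=1-vw. \tag{2}$$

We need only the following properties of the kinetics.

**(H)** The functions $f,g$ are smooth near a segment $[V_-,V_+]\times\{w_0\}$, on which $f_w>0$, $g_v<0$ and $g_w<0$. On this segment $f$ has exactly three zeros, two of which are $V_\pm$, with $f_v(V_\pm,w_0)<0$ and $\int_{V_-}^{V_+}f\,dv=0$. The values $g_\pm=g(V_\pm,w_0)$ satisfy $g_+<0<g_-$.

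Let $V(y)$ be the decreasing front from $V_+$ to $V_-$ that solves $V''+f(V,w_0)=0$. Put $\delta=\varepsilon D$ and

$$j=g_--g_+,\quad l^2=\frac{g_-}{j},\quad M=\int V'^2dy,\quad c=\frac1M\int_{V_-}^{V_+}f_w\,dv,\quad \gamma=\frac{cj}{\delta},\quad A=\frac{\gamma l^3}{2}. \tag{3}$$

The parameter $A$ is the one used in [7].

The kinetics (2) satisfy (H) when $f_0>1/4$ and $q>0$ is small. Indeed, for $w$ near $4\sqrt{f_0/3}$ the cubic $(v+q)f$ has one root near $q$ and two near the roots of $v^2-wv+f_0$. The integral of $f$ between the outer roots increases with $w$, and its limit as $q\to0$ changes sign at $w=4\sqrt{f_0/3}$. In that limit $l\to1/(2\sqrt{f_0})$ and $A\approx0.436/(f_0^{3/4}\varepsilon D)$, as in [7].

We begin with the sharp-interface problem. Suppose that $v$ has a front along a curve $\Gamma$ enclosing a region $E$, and write $w=w_0+\varepsilon W$. To leading order $\delta\Delta W=j(\chi_E-l^2)$, which forces $|E|=\pi l^2$. The solvability condition in the front gives the normal velocity $\varepsilon^2(cW-\kappa)$, where $\kappa$ is the curvature. Steady interfaces therefore satisfy

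$$\kappa+\gamma\Phi=\text{const on }\Gamma,\qquad -\Delta\Phi=\chi_E-l^2,\qquad \partial_r\Phi|_{r=1}=0. \tag{4}$$

They are the critical points, at fixed area, of $\mathcal E=|\Gamma|+\frac\gamma2\int|\nabla\Phi|^2$. For normal displacements $\eta(s)$ of zero mean, with $s$ the arclength, the second variation of $\mathcal E$ is $-\int\eta\mathcal L\eta$, where

$$\mathcal L\eta=\Pi\left[\eta''+(\kappa^2-\gamma\partial_n\Phi)\eta-\gamma\Phi_\eta\right]. \tag{5}$$

Here $\Pi$ removes the mean, and $\Phi_\eta$ is the zero-flux solution of $-\Delta\Phi_\eta=\eta\delta_\Gamma$. So far the passage from (1) to (4) and (5) is formal. It is justified by the Proposition below.

To expand $\mathcal E$ about the circle, we measure lengths in units of $l$ and write the interface as $r=R(\theta)$ with $R^2=1+2u$. The area constraint then says exactly that $u$ has zero mean. The first variation of $e=2\mathcal E/(\pi l)$ is $\frac2\pi\int(\kappa+2A\Phi)\,\delta u\,d\theta$. Take

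$$u=a\cos m\theta+b\cos2m\theta,\qquad b=O(a^2),\qquad x=l^{2m}.$$

Outside the spot the multipole expansion, together with its images in the wall $r=1/l$, gives up to a constant

$$\Phi=\frac{l^2r^2}{4}-\frac{\ln r}{2}+\sum_{k\ge1}\frac{I_k}{2k}\left(r^{-k}+l^{2k}r^k\right)\cos k\theta,\qquad I_k=\frac1\pi\int_0^{2\pi}\frac{R^{k+2}}{k+2}\cos k\theta\,d\theta. \tag{6}$$

For small $a,b$, replacing $\cos k\theta$ by $e^{ik\theta}$ and shifting the contour to $\operatorname{Im}\theta=1$ shows that $I_k=O(2^{-k})$. Hence (6) converges, and represents $\Phi$, up to the interface.

Only multiples of $m$ occur in the sum, and $I_{km}=O(a^k)$. The two moments that we need are

$$I_m=a+\tfrac m2ab+\tfrac{m(m-2)}8a^3+O(a^5),\qquad I_{2m}=b+\tfrac m2a^2+O(a^4).$$

We now set $r=R$ in (6) and use

$$R^{\pm k}=1\pm ku+\tfrac12k(k\mp2)u^2+\dots,\qquad -\tfrac12\ln R=-\tfrac12u+\tfrac12u^2-\tfrac23u^3+\dots.$$

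The coefficients of $\cos m\theta$ and $\cos2m\theta$ in $\Phi|_\Gamma$ are then given by

$$\begin{aligned}
4\Phi^{(m)}&=-2B_ma+(1+x)^2ab+\tfrac12\left[(m-2)(1+2x)+mx^2\right]a^3+O(a^5),\\
4\Phi^{(2m)}&=-2B_{2m}b+\tfrac12(1+x)^2a^2+O(a^4),
\end{aligned} \tag{7}$$

where $B_k=1-l^2-(1+l^{2k})/k$. After multiplication by $A$, these are the derivatives with respect to $a$ and $b$ of the nonlocal part of $e$.

The perimeter is the integral over $\theta$ of

$$1+u+\tfrac12(u'^2-u^2)+\tfrac12u^3-\tfrac32uu'^2-\tfrac58u^4+\tfrac{15}4u^2u'^2-\tfrac18u'^4+\dots.$$

To the required order, the means of $u^3$ and $uu'^2$ are $\frac34a^2b$ and $\frac34m^2a^2b$. Those of $u^4$, $u^2u'^2$ and $u'^4$ are $\frac38a^4$, $\frac18m^2a^4$ and $\frac38m^4a^4$. Adding the two parts of the energy, we obtain

$$e=\text{const}+\sigma_ma^2+\sigma_{2m}b^2+C_ma^2b+Q_ma^4+O(a^6), \tag{8}$$

with

$$\begin{aligned}
\sigma_k&=k^2-1-AB_k,\\
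C_m&=\tfrac32(1-3m^2)+\tfrac A2(1+x)^2,\\
Q_m&=-\tfrac3{16}(m^4-10m^2+5)+\tfrac A8\left[(m-2)(1+2x)+mx^2\right].
\end{aligned} \tag{9}$$

As a check, take $m=1$ and $l=0$. Then $Q_1-C_1^2/(4\sigma_2)$ vanishes for every $A$, as translation invariance requires.

The eigenvalues of $\mathcal L$ on the circle are $-\sigma_k/l^2$ for $k\ge1$. This is the dispersion relation of [7]. The mode $k=1$ is always stable. A mode $k\ge2$ with $B_k>0$ becomes unstable at $A_k=(k^2-1)/B_k$.

To find the first unstable mode, put $p=l^2$. The difference $1/A_{k+1}-1/A_k$ has the sign of

$$h_k(p)=3(1+p^k)-(1-p)\left[2k+1-(k-1)p^k\right]. \tag{10}$$

For $0<p<1$ we have

$$h_k'=2k+1+p^{k-1}\left[k(k+2)-(k^2-1)p\right]>0,\qquad h_{k+1}-h_k=-(1-p)\left[2+p^k(k+2-kp)\right]<0.$$

Also $h_k(0)<0<h_k(1)$, and $h_k(p)\to-\infty$ as $k\to\infty$. So $h_k$ has one root $p=l_k^2$, and $l_k$ increases to $1$. Set $l_1=0$. For $l_{m-1}<l<l_m$ the mode $m$ alone becomes unstable first, at $A=A_m$.

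One finds $l_2\approx0.5685$, $l_3=1/\sqrt2$, $l_4\approx0.7775$ and $l_9\approx0.8985$. The values $0.491,\ 0.667,\dots$ given in [7] are instead the radii at which the minimum of $A_k$ over real $k$ falls on an integer.

At $A=A_m$ we have $\sigma_{2m}>0$, and minimizing (8) over $b$ leaves the quartic coefficient $L_m=Q_m-C_m^2/(4\sigma_{2m})$. It is convenient to introduce

$$T=A_m(1+x)^2,\qquad \xi=\frac{2x^2}{(1+x)^2},\qquad P_m=3(m^4-10m^2+5),\qquad N_m=9m^2-3. \tag{11}$$

Since $\sigma_m=0$, we may replace $\sigma_{2m}$ by $\sigma_{2m}-\sigma_m$. This gives

$$\boxed{\,16L_m=F(T,\xi):=-P_m+2(m-2+\xi)T-\frac{(T-N_m)^2}{S},\qquad S=3m^2-\frac{(1-\xi)T}{2m}.\,} \tag{12}$$

The coefficient $L_m$ controls all solutions of (4) near the circle. The left side of (4) depends smoothly on $u\in C^{2,\alpha}$, as one sees by pulling the transmission problem for $\Phi$ back to a fixed circle. At $A=A_m$ its linearization has kernel spanned by $\cos m\theta$ and $\sin m\theta$. We apply the Lyapunov-Schmidt reduction and rotate so that the sine component vanishes. By uniqueness in the reduction, $u$ is then even and $2\pi/m$-periodic.

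The harmonics beyond $2m$ are $O(a^3)$, so they enter the energy only at order $a^6$. The reduced energy is even in $a$ and equals, up to a constant,

$$\sigma_ma^2+L_ma^4+O\left(a^6+|A-A_m|a^4\right).$$

If $L_m\ne0$, the only noncircular solutions nearby are therefore the rotations of

$$r=l\left[1+a\cos m\theta+O(a^2)\right],\qquad a^2=\frac{B_m(A-A_m)}{2L_m}+O\left((A-A_m)^2\right). \tag{13}$$

These curves are smooth by elliptic regularity. On them $\mathcal L$ has two eigenvalues near zero, and the others are negative. One of the two is exactly zero and belongs to rotation, whose eigenfunction is odd. The other belongs to an even, $2\pi/m$-periodic function. Its sign is opposite to that of the second derivative of the reduced energy, which is $8L_ma^2+O(a^4)$.

We can now state the main result. Stability is meant in the spectral sense.

**Theorem.** *Assume (H), and let $l_{m-1}<l<l_m$. In (a) and (b), fix $A>0$ and then take $\varepsilon$ sufficiently small, with $D$ given by (3).*

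*(a) System (1) has a circular spot of radius $l+O(\varepsilon)$. It is stable if $A<A_m$ and unstable if $A>A_m$.*

*(b) Suppose that $A$ is close enough to $A_m$ and that $(A-A_m)L_m>0$. Then (1) has an $m$-lobed steady spot with interface within $O(\varepsilon)$ of the curve (13). If $L_m>0$, this spot is stable up to rotation. If $L_m<0$, it has exactly one unstable eigenvalue.*

*(c) For each $m=2,\dots,9$ there is a radius $l_m^*\in(l_{m-1},l_m)$ such that $L_m<0$ for $l_{m-1}<l<l_m^*$ and $L_m>0$ for $l_m^*<l<l_m$. For $m\ge10$, $L_m<0$ on the whole interval.*

We first prove (c). On $[l_{m-1},l_m]$ both $T$ and $\xi$ increase strictly with $l$. Wherever $T>0$ and $S>0$, the function $F$ is strictly increasing in $\xi$ and concave in $T$. It is thus enough to control $T$ and $\xi$ at the ends of the interval.

To bound $\xi$, take $p=6^{-1/m}$ and $z=\ln6$. Then $1-p\le2z/(2m+z)$, so

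$$h_m(p)=\tfrac72-\tfrac16(1-p)(11m+7)\ge\tfrac72-\tfrac{11}6z>0.$$

Hence $x<1/6$ and $\xi<0.05$ on the whole interval.

To bound $T$, take $l=l_m$ and put $Y=m(1-p)$. Since $x\le e^{-Y}$, we have $0=h_m<3-2Y+(3+Y)e^{-Y}$. The right side is negative for $Y\ge1.9$, so $Y<1.9$. Also $Y>1+x$, because $B_m>0$. Subtracting the equations $\sigma_m=0$ and $\sigma_{m+1}=0$ gives

$$T=T_m\frac{(1+x)^2}{1+x(1+Y)},\qquad T_m=m(m+1)(2m+1).$$

The fraction is less than $1$ because $Y>1+x$. It exceeds $0.9$ because $Y<1.9$ and $x^2-0.61x+0.1>0$. Therefore

$$0.9\,T_m<T<T_m\ \text{ at } l=l_m,\qquad T<T_{m-1}\ \text{ at } l=l_{m-1}\quad(m\ge3). \tag{14}$$

The second statement follows from the first for the mode $m-1$, since at $l=l_{m-1}$ we have $A_m=A_{m-1}$ and $l^{2m}<l^{2m-2}$. Note also that $S>0$ whenever $T\le T_m$ and $\xi\ge0$.

For $m\le9$ it remains to substitute rational numbers into (12). The last two rows of the table are rounded down.

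| $m$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $P_m$ | −57 | −12 | 303 | 1140 | 2823 | 5748 | 10383 | 17268 |
| $T_m$ | 30 | 84 | 180 | 330 | 546 | 840 | 1224 | 1710 |
| $2(m-1.95)T_{m-1}-P_m$ | | 75 | 41.4 | −42 | −150 | −233.4 | −219 | −9.6 |
| $F(0.9T_m,0)$ | 50 | 162 | 329 | 517 | 675 | 724 | 567 | 81 |
| $F(T_m,0)$ | 55 | 177 | 357 | 562 | 735 | 794 | 635 | 129 |

At the left end, the third row bounds the first two terms of $F$ from above, so $F<0$ for $5\le m\le9$. For $m=3$ and $m=4$ the subtracted term in (12) is at least $(N_m-T_{m-1})^2/(3m^2)$. This exceeds $85$ and $67$ respectively, so again $F<0$. For $m=2$ the left end is $l=0$, where $F=-87/7$.

At the right end, (14), concavity and the last two rows give $F(T(l_m),0)>0$.

Now suppose that $F\ge0$ at some radius $l'$, and let $l'<l''\le l_m$. By monotonicity in $\xi$, the function $F(\cdot,\xi(l''))$ is positive at both $T(l')$ and $T(l_m)$. By concavity it is positive at $T(l'')$. So $L_m$ has exactly one zero, at which it passes from negative to positive.

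For $m\ge10$ we use the inequality $(T-N_m)^2/S\ge2\beta(T-N_m)-\beta^2S$, valid for any real $\beta$. It gives

$$F\le3m^2\left[(\beta+3)^2+1-m^2\right]-15-6\beta+T\left[2(m-2+\xi-\beta)-\frac{(1-\xi)\beta^2}{2m}\right].$$

Choose $\beta=m-3.06$. The first bracket equals $1.0036-0.12m$, which is negative. The second is less than $2.22-0.475\beta^2/m$, which is negative since $\beta^2/m>4.8$ for $m\ge10$. Thus $F<0$, and (c) is proved.

Parts (a) and (b) rest on the following link between (4) and (1).

**Proposition.** *Assume (H) and fix $\delta=\varepsilon D$. Let $\Gamma\subset\Omega$ be a smooth closed curve that solves (4) and is invariant under a closed group $G\subset O(2)$. Suppose that $\mathcal L$ has no $G$-invariant null function. Then for small $\varepsilon$, system (1) has a $G$-invariant steady state with a front within $O(\varepsilon)$ of $\Gamma$. Let $K>0$, with $-K$ not an eigenvalue of $\mathcal L$. Then the eigenvalues of this state with $\operatorname{Re}\lambda\ge-K\varepsilon^2$, divided by $\varepsilon^2$, converge with algebraic multiplicity to the eigenvalues of $\mathcal L$ above $-K$.*

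The proof combines three established techniques: matched expansions to all orders [14], a decomposition along the front [15], and reduction of the spectrum to the interface [16]. System (1) has no energy, so a separate estimate is needed to exclude oscillatory modes. There are four steps.

First, we construct an approximate solution. Let $d$ be the signed distance from $\Gamma$, positive outside, and let $J=1+\kappa d$. On each side of $\Gamma$ we expand $v$ and $W$ in powers of $\varepsilon$, starting from $V_\pm$ and from $W_0=\text{const}-j\Phi/\delta$. By (4), the constant can be chosen so that $cW_0=\kappa$ on $\Gamma$. Since $f_v(V_\pm,w_0)\neq0$, the $k$th outer term of $v$ is determined by the terms $W_i$ with $i<k$.

Near $\Gamma$ we put $y=(d-\rho)/\varepsilon$, with $\rho=\sum_{k\ge1}\varepsilon^k\rho_k(s)$, so that

$$\varepsilon^2\Delta=\partial_y^2+\varepsilon\kappa J^{-1}\partial_y+\left[J^{-1}(\varepsilon\partial_s-\rho'\partial_y)\right]^2.$$

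We expand $v=V(y)+\sum_{k\ge1}\varepsilon^kV_k$, with $V_k(0,s)=0$, and $W=\sum_{k\ge0}\varepsilon^kU_k$. At each order, $\partial_y^2V_k+f_vV_k$ and $\partial_y^2U_k$ are prescribed functions that approach polynomials exponentially as $y\to\pm\infty$.

The equation for $V_k$ has a solution of polynomial growth exactly when its right side is orthogonal to $V'$, and this solution matches the outer series. For $k=1$ the condition is $cW_0=\kappa$. The equation for $U_k$ leaves an affine function of $y$ free, and matching on both sides prescribes the jumps $[\,\cdot\,]$ (outside minus inside) of the outer terms.

The unknown $\rho_k$ enters the matching through the shift $d=\rho+\varepsilon y$, with $[\partial_nW_0]=0$ and $[\partial_n^2W_0]=-j/\delta$. In the equation for $V_{k+1}$ it enters through $f_wU_k$, through $-(\rho_k''+\kappa^2\rho_k)V'$, and through a multiple of $V''$, which is orthogonal to $V'$. Hence for $k\ge1$ the following quantities are prescribed by lower-order terms:

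$$\begin{gathered}\Delta W_k\ \text{ off }\Gamma,\qquad \partial_rW_k|_{r=1},\qquad [W_k],\qquad \delta[\partial_nW_k]-j\rho_k,\\ \rho_k''+\kappa^2\rho_k+c\left(W_k+\rho_k\partial_nW_0\right)\ \text{ on the inner side of }\Gamma.\end{gathered}$$

The divergence theorem fixes the mean of $\rho_k$. Eliminating $W_k$ leaves an equation $\mathcal L(\Pi\rho_k)=\text{known}$, which has a unique $G$-invariant solution. The mean of the last condition then fixes the additive constant in $W_k$.

At the wall we add terms that decay exponentially in $(1-r)/\varepsilon$, to restore the zero-flux condition for $v$. They solve constant-coefficient equations with $f_v<0$, and they alter only the prescribed data. We truncate the series and patch them together at $|d|\sim\sqrt\varepsilon$. For any $N$, this gives a $G$-invariant pair $(v,w)$ that satisfies the boundary conditions and has residual $O(\varepsilon^N)$ in $C^1$.

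Second, we estimate the linearization about this pair,

$$\lambda\phi=\mathcal A\phi+f_w\psi,\qquad \tau\lambda\psi=D\Delta\psi+g_v\phi+g_w\psi,\qquad \mathcal A=\varepsilon^2\Delta+f_v. \tag{15}$$

Let $Z=\zeta\,\varepsilon\partial_dv$, where $\zeta(d/\sqrt\varepsilon)$ is a cutoff supported in $|d|\le\sqrt\varepsilon$ and equal to $1$ for $|d|\le\sqrt\varepsilon/2$. Below, $\nu$ denotes a small positive constant. By construction,

$$Z=V'(y)+O(\varepsilon e^{-\nu|y|}+\varepsilon^2),\qquad \partial_sZ=O(e^{-\nu|y|}+\varepsilon^2).$$

We differentiate the steady equation for $v$ in $d$. Since $\partial_d\Delta v-\Delta\partial_dv=-\kappa^2J^{-2}\partial_dv+O(1)$, this gives

$$\mathcal AZ=\varepsilon^2\left(\kappa^2Z-\zeta f_w\partial_nW_0\right)+O(\varepsilon^{5/2}). \tag{16}$$

Write $\phi=\eta(s)Z+\phi^\perp$, where $\int\phi^\perp ZJ\,dd=0$ for every $s$. Let $\mathcal B$ be the Hermitian form of $-\mathcal A$. We write $\|\cdot\|$ for $L^2$ norms, $\|\cdot\|_1$ for $H^1$ norms, and $\|\phi\|_\varepsilon^2=\|\phi\|^2+\varepsilon^2\|\nabla\phi\|^2$. Then

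$$\mathcal B(\phi^\perp,\phi^\perp)\ge\nu\|\phi^\perp\|_\varepsilon^2, \tag{17}$$

$$\mathcal B(\eta Z,\phi^\perp)=O\left(\varepsilon^2\|\eta\|_1\|\phi^\perp\|_\varepsilon\right), \tag{18}$$

$$\mathcal B(\eta Z,\chi Z)=\varepsilon^3M\int_\Gamma\left[\eta'\bar\chi'-(\kappa^2-\gamma\partial_n\Phi)\eta\bar\chi\right]+O\left(\varepsilon^{7/2}\|\eta\|_1\|\chi\|_1\right). \tag{19}$$

For (17), note that $V'$ has one sign. So $-\partial_y^2-f_v(V,w_0)$ has a simple lowest eigenvalue $0$, with a gap above it. We apply this on each normal segment and use $f_v<0$ away from the front.

For (18), we use (16) in the identity

$$\mathcal B(\eta Z,\phi^\perp)=-\langle\eta\mathcal AZ,\phi^\perp\rangle+\varepsilon^2\int\nabla\eta\cdot\left(Z\nabla\bar\phi^\perp-\bar\phi^\perp\nabla Z\right).$$

In the term containing $\partial_s\phi^\perp$, the weight $J^{-1}$ equals $J+O(d)$. Differentiating the orthogonality condition in $s$ moves the derivative onto $ZJ$. Both resulting parts are $O(\varepsilon^{5/2}\|\eta\|_1\|\phi^\perp\|_\varepsilon)$.

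For (19), we use (16) and $\int f_wV'dy=-cM$ in the identity

$$\mathcal B(\eta Z,\chi Z)=\varepsilon^2\int Z^2\nabla\eta\cdot\nabla\bar\chi-\int\eta\bar\chi\,Z\mathcal AZ.$$

The coupling terms are handled by the bound $|\psi(d,s)-\psi(0,s)|^2\le|d|\int|\partial_d\psi|^2dd$ and the trace inequality. These give

$$\langle f_w\psi,\eta Z\rangle=-\varepsilon cM\int_\Gamma\psi\bar\eta+r_1,\qquad \langle g_v\eta Z,\psi\rangle=\varepsilon j\int_\Gamma\eta\bar\psi+r_2, \tag{20}$$

where $r_1,r_2=O\big(\|\eta\|(\varepsilon^{3/2}\|\nabla\psi\|+\varepsilon^2\|\psi\|)\big)$. For $\operatorname{Re}\lambda\ge-\nu/2$, estimates (17) and (18) let us solve the first equation of (15) for $\phi^\perp$. The solution is analytic in $\lambda$ and satisfies, uniformly,

$$\|\phi^\perp\|_\varepsilon=O\left(\|\psi\|+\varepsilon^2\|\eta\|_1\right). \tag{21}$$

Third, we treat eigenvalues of order $\varepsilon^2$ and obtain the exact solution. Put $\lambda=\varepsilon^2\Lambda$ and $\psi=\varepsilon^2\Psi$. We test the two equations of (15) with $\chi Z/(M\varepsilon^3)$ and $X/\varepsilon$. By (18)–(21), the result is an analytic family of operators acting on $(\eta,\Psi)\in H^1(\Gamma)\times H^1(\Omega)$. For bounded $\Lambda$ it converges uniformly in norm to the family defined by

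$$\int_\Gamma\left[\Lambda\eta\bar\chi+\eta'\bar\chi'-(\kappa^2-\gamma\partial_n\Phi)\eta\bar\chi+c\Psi\bar\chi\right]=0,\qquad \delta\int_\Omega\nabla\Psi\cdot\nabla\bar X=j\int_\Gamma\eta\bar X. \tag{22}$$

This family is Fredholm of index zero. The choice $X=1$ gives $\int\eta=0$, the remaining $X$ give $\Psi=j\Phi_\eta/\delta+\text{const}$, and $\chi=1$ fixes the constant. What is left is $(\Lambda-\mathcal L)\eta=0$.

In particular, (22) is invertible at $\Lambda=0$ on $G$-invariant functions. On such functions, the linearization of (1) therefore has an inverse from $L^2$ to $H^2$ of norm $O(\varepsilon^{-n})$, with $n$ independent of $N$. Since $H^2\subset L^\infty$, for $N>2n+4$ the contraction principle gives an exact steady state within $O(\varepsilon^{N-n})$ of the approximate one. The coefficients of (15) change by $O(\varepsilon^4)$, so (17)–(22) hold for the exact state with the same $Z$.

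We now apply the operator form of Rouché's theorem [17]. It states that if an analytic Fredholm family is invertible on a closed contour, then every analytic family close enough in norm has the same total multiplicity of characteristic values inside. Eliminating invertible analytic blocks, as we have done, preserves these multiplicities. So in any bounded region the eigenvalues $\Lambda$ converge with multiplicity to those of $\mathcal L$.

Fourth, we show that every eigenvalue with $\operatorname{Re}\lambda\ge-K\varepsilon^2$ is $O(\varepsilon^2)$. For a corresponding eigenfunction, let

$$\Theta^2=\varepsilon^3\|\eta\|_1^2+\varepsilon^{-1}\|\nabla\psi\|^2+\|\psi\|^2.$$

Testing (15) with $\eta Z$ and with $\psi$ gives

$$\lambda\|\eta Z\|^2+\mathcal B(\eta Z,\eta Z)+\varepsilon cM\int_\Gamma\psi\bar\eta=O(\varepsilon^{1/2}\Theta^2), \tag{23}$$

$$\tau\lambda\|\psi\|^2+D\|\nabla\psi\|^2-\langle g_w\psi,\psi\rangle-\langle g_v\phi^\perp,\psi\rangle-\varepsilon j\int_\Gamma\eta\bar\psi=O(\varepsilon^{1/2}\Theta^2). \tag{24}$$

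In $L^2$, the function $\psi$ differs from its mean $\psi_0$ by $O(\varepsilon^{1/2}\Theta)$. Consider $f_w/(\lambda-f_v)$, evaluated at $(V_\pm,w_0)$ on the two sides of $\Gamma$ and cut off smoothly to vanish for $|d|\le\sqrt\varepsilon$. This function is orthogonal to $Z$. It solves $(\lambda-\mathcal A)\phi=f_w$ with an $o(1)$ error in $L^2$, uniformly in $\lambda$. By (17) and (18), $\phi^\perp$ equals $\psi_0$ times this function up to $o(\Theta)$.

By (H), $\operatorname{Re}\,[g_vf_w/(\lambda-f_v)]<0$ at $(V_\pm,w_0)$. Hence $\operatorname{Re}\langle g_v\phi^\perp,\psi\rangle\le o(\Theta^2)$.

We add $cM/j$ times (24) to (23) and take real parts. The two integrals over $\Gamma$ cancel. Using (19) and $g_w<0$, we find $\Theta^2=O(\varepsilon^3\|\eta\|^2)$. In view of (21), $\eta$ cannot vanish, so we normalize $\|\eta\|=1$. Then

$$\|\eta\|_1=O(1),\qquad \|\nabla\psi\|=O(\varepsilon^2),\qquad \|\psi\|+\|\phi^\perp\|=O(\varepsilon^{3/2}).$$

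Since $\|\eta Z\|^2\sim\varepsilon M$, equation (23) gives $\lambda=O(\varepsilon^{3/2})$. Integrating the second equation of (15) over $\Omega$ then gives $\int\eta=O(\varepsilon^{1/2})$. It follows that

$$\int_\Gamma\psi\bar\eta=\psi_0\int_\Gamma\bar\eta+O(\|\nabla\psi\|)=O(\varepsilon^2).$$

A second use of (23) yields $\lambda=O(\varepsilon^2)$, which proves the Proposition.

Part (a) of the Theorem follows by taking $G=O(2)$, for which no nonzero invariant function has zero mean. For (b), let $G$ be the dihedral symmetry group of (13). The null function of $\mathcal L$ is odd, so the Proposition applies. For small $K$, the eigenvalues of $\mathcal L$ above $-K$ are the simple zero and, only when $L_m<0$, one positive eigenvalue. The $\theta$-derivative of the exact steady state is an eigenfunction of (15) with $\lambda=0$, and it accounts for the zero. This completes the proof.

We now return to the BZ model. For $m=2$, the equation $L_2=0$ reads

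$$(19-38p-19p^2+8p^4)(7-16p-10p^2+p^4)=2(9-22p-15p^2-2p^4)^2.$$

Its root in $(0,l_2^2)$ lies between $0.1588$ and $0.1589$. Thus $l_2^*\approx0.3986$, which for small $q$ corresponds to

$$f_0^*\approx1.574.$$

The first three supercritical intervals are approximately $(0.399,0.568)$, $(0.628,0.707)$ and $(0.733,0.778)$. The last one ends at $l_9\approx0.898$.

The simulations in [7] show a stationary deformed spot at $f_0=1.3$ and division at $f_0=2.2$. These values lie on opposite sides of $f_0^*$, in the order that the Theorem suggests. The comparison is only qualitative, because those runs were made at finite $\varepsilon$ and well beyond threshold.

Formula (12) also gives the direction of the whole-plane branches of [13]. There $l=0$, and the mode $m$ bifurcates at $A=m(m+1)$. Working with $m$-fold symmetric shapes to remove translations, we get

$$16L_m=-P_m+2(m-2)m(m+1)-\frac{2(8m^2-m-3)^2}{(2m-1)(3m+1)}.$$

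This is negative for $m=2$ and $m=3$ by substitution. For $m\ge4$ the first two terms already have a negative sum. Since $A$ is proportional to $|E|^{3/2}$, the area decreases at second order along every branch, whereas [13] expected no change at that order. The stable spots found above are therefore an effect of confinement.

To conclude, the onset of spot deformation alternates between two types as the radius grows. On eight intervals of radii the first event is neither division nor fingering: a stable spot with two to nine lobes emerges continuously from the circle. In the intervening ranges, and for all $l<l_2^*$ and $l>l_9$, the bifurcation is subcritical, and (4) has no stable solution near the circle just past threshold. The radii $l_m$, where two modes compete, and $l_m^*$, where the cubic term vanishes, are not covered. The analysis is local, so it does not prove that a subcritical deformation ends in division. That question remains open.

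---

[1] J. E. Pearson, Science **261**, 189 (1993).

[2] K. J. Lee, W. D. McCormick, J. E. Pearson and H. L. Swinney, Nature **369**, 215 (1994).

[3] A. Kaminaga, V. K. Vanag and I. R. Epstein, J. Chem. Phys. **122**, 174706 (2005); Angew. Chem. Int. Ed. **45**, 3087 (2006).

[4] T. Ohta, M. Mimura and R. Kobayashi, Physica D **34**, 115 (1989).

[5] C. B. Muratov and V. V. Osipov, Phys. Rev. E **53**, 3101 (1996).

[6] R. E. Goldstein, D. J. Muraki and D. M. Petrich, Phys. Rev. E **53**, 3933 (1996).

[7] T. Kolokolnikov and M. Tlidi, Phys. Rev. Lett. **98**, 188303 (2007); arXiv:nlin/0607048.

[8] T. Wong and M. J. Ward, SIAM J. Appl. Dyn. Syst. **19**, 2030 (2020); arXiv:2002.01453.

[9] K. Sakamoto and H. Suzuki, J. Differential Equations **204**, 56 and 93 (2004).

[10] C. B. Muratov, Phys. Rev. E **66**, 066108 (2002).

[11] X. Ren and J. Wei, SIAM J. Appl. Math. **70**, 1120 (2009).

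[12] R. L. Frank, J. Math. Phys. **60**, 071506 (2019).

[13] F. De Regibus, M. Grossi and M. Musso, arXiv:2604.19170 (2026).

[14] N. D. Alikakos, P. W. Bates and X. Chen, Arch. Rational Mech. Anal. **128**, 165 (1994).

[15] X. Chen, Comm. Partial Differential Equations **19**, 1371 (1994); P. de Mottoni and M. Schatzman, Trans. Amer. Math. Soc. **347**, 1533 (1995).

[16] Y. Nishiura and H. Fujii, SIAM J. Math. Anal. **18**, 1726 (1987).

[17] I. C. Gohberg and E. I. Sigal, Math. USSR-Sb. **13**, 603 (1971).
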